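# A Short Analysis of Log-concave Density Estimation with Independent Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the sample complexity theorem of Kubal, Campbell, and Robeva for log-concave densities on $\mathbb R^d$ whose coordinates are independent in an unknown orthonormal basis. The original proof rests on the local Hölder continuity of the multivariate log-concave projection. Here, a union bound on likelihood ratios reduces the problem to translating a density on the real line. The argument also strengthens the theorem: the loss from using a wrong basis is at most linear in the error of that basis, with an explicit constant of optimal order. Under the original assumptions, the number of samples sufficient for squared Hellinger error $\epsilon$ drops from $\tilde{\mathcal O}_d(\epsilon^{-4})$ to $\tilde{\mathcal O}_d(\epsilon^{-2})$, with polynomial dependence on $d$.

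## 1. Introduction

A probability density is log-concave if its logarithm is a concave function with values in $[-\infty,\infty)$. Such densities can be estimated without tuning parameters, but the problem becomes harder quickly as the dimension grows. For $d\ge2$, the minimax squared Hellinger risk from $n$ samples is at least of order $n^{-2/(d+1)}$ [6].

Kubal, Campbell, and Robeva [7] showed that the exponent no longer deteriorates with $d$ if the coordinates are independent in some orthonormal basis. Their estimator first learns the basis and then multiplies $d$ univariate density estimates. Their main theorem [7, Theorem 3.7] expresses its sample complexity through those of the two stages. We prove a stronger form of that theorem by a one-dimensional argument.

### 1.1. Prior work

Density estimation in independent component analysis (ICA) models was studied by Samarov and Tsybakov [10] for smooth sources. Samworth and Yuan [11] treated log-concave sources and proved consistency of a maximum likelihood estimator.

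The only earlier proof we know of the theorem considered here is the one in [7]. It splits the error into three terms, and uses the data processing inequality to reduce two of them to the Hellinger distance between the true density and a rotated copy. That distance is controlled by the theorem of Barber and Samworth [2] on the continuity of log-concave projection, together with a Wasserstein estimate and a lower bound on first absolute moments. The squared Hellinger bound obtained this way scales as the square root of the rotation error, with an unspecified dimensional constant. General comparisons between total variation and weaker metrics for log-concave measures, such as that of Meckes and Meckes [9], also lose a square root.

The closest precedent for our key inequality is due to Jia, Kothari, and Vempala [5, Lemma 1.2]. They bound the total variation distance between a cube and a perturbed cube by a constant times the sum of the errors in the individual directions, working one direction at a time. Our Lemma 3.1 has the same form. It applies to arbitrary log-concave factors and compares the density directly with a product of its marginals.

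We take from [7] the estimator, the definitions of sample complexity, and two routine steps: tensorizing the Hellinger distance and conditioning on the first-stage sample. The univariate facts in Appendix B are classical. All of these steps are proved below.

### 1.2. Problem

Let $X$ be a zero-mean random vector in $\mathbb R^d$ with a log-concave density $p$. Following [7], we say that $p$ has the *orthogonal independent components* property if there is an orthonormal basis $w_1,\dots,w_d$ for which the variables $Z_i=w_i\cdot X$ are independent. The $w_i$ are called *independent directions*. In this case
$$
p(x)=\prod_{i=1}^d f_i(w_i\cdot x), \tag{1.1}
$$
where $f_i$, the density of $Z_i$, is log-concave. Both the directions and the factors are unknown, and the task is to estimate $p$ from independent samples.

### 1.3. Summary of contributions

The main result is Theorem 3.4. Let $\kappa$ be the condition number of the covariance matrix of $p$. To reach squared Hellinger error $\epsilon$, the theorem asks that the directions be estimated to accuracy
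$$
\frac{\epsilon}{12\,d\sqrt\kappa},\qquad\text{in place of}\qquad \frac{\epsilon^2}{\sqrt{K_d'\,\kappa}}\quad\text{in [7]},
$$
where $K_d'$ depends only on $d$. The hypotheses on $p$ and the requirement on the univariate estimator are unchanged.

The proof has one main idea. Both $p$ and the estimator's target are products of $d$ factors, although in different bases, so their ratio can be bounded factor by factor. Within one factor, tilting the direction amounts to a contraction and an independent random translation. The contraction only raises the density, so it can be discarded. The cost of the translation is read off from level sets, which are intervals.

The complete proof consists of the few lines after Theorem 3.2, Appendices A.1 and A.2, and Lemma B.1. It invokes no result from [7] or [2]. Sections 3.2 and 3.3 give consequences and a matching example.

## 2. Set-up and algorithms

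For a unit vector $s\in\mathbb S^{d-1}$, let $p_s$ be the density of $s\cdot X$. Let $\mathbf\Sigma$ be the covariance matrix of $X$, with extreme eigenvalues $\lambda_{\max}\ge\lambda_{\min}>0$, and put $\kappa=\lambda_{\max}/\lambda_{\min}$. We write $t_+=\max(t,0)$, and $C$ denotes an absolute constant that may change between occurrences.

For densities $p,q$ on $\mathbb R^d$, set
$$
h_d^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2=1-\int\sqrt{pq},\qquad \mathrm{TV}(p,q)=\int(p-q)_+ .
$$
Then $h_d$ is a metric. Also $h_d^2\le \mathrm{TV}\le1$, because $\sqrt{pq}\ge\min(p,q)$.

We will use twice the inequality
$$
\Big(1-\prod_{i=1}^d r_i\Big)_+\le\sum_{i=1}^d(1-r_i)_+\qquad(r_1,\dots,r_d\ge0). \tag{2.1}
$$
Replacing each $r_i$ by $\min(r_i,1)$ can only increase the left side and leaves the right side unchanged. After this replacement, (2.1) is the union bound for independent events of probabilities $1-r_i$.

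**Definition 2.1** (Two-stage estimator [7]). Let $X^{(1)},\dots,X^{(N)},Y^{(1)},\dots,Y^{(M)}$ be independent samples from $p$.

1. From $Y^{(1)},\dots,Y^{(M)}$, compute an orthonormal basis $\hat w_1,\dots,\hat w_d$.
2. For each $i$, apply a univariate density estimator to $\hat w_i\cdot X^{(1)},\dots,\hat w_i\cdot X^{(N)}$, and call the resulting density $\hat p_{\hat w_i}$.
3. Return $\hat p(x)=\prod_{i=1}^d\hat p_{\hat w_i}(\hat w_i\cdot x)$.

The procedures in steps 1 and 2 are arbitrary. Typical choices are principal component analysis (PCA) or ICA in step 1, and the log-concave maximum likelihood estimator (MLE) in step 2.

## 3. Analysis and sample complexities

Section 3.1 contains the error bound and the main theorem. Section 3.2 specializes them to particular procedures, and Section 3.3 shows that the key inequality is sharp up to a constant.

### 3.1. Error bounds and generic sample complexities

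Suppose first that the marginals are known exactly, but along the wrong basis. The following lemma bounds the resulting loss. It is proved in Appendix A.1.

**Lemma 3.1** (Stability of the product of marginals). *Let $p$ be a log-concave density on $\mathbb R^d$ with independent directions $w_1,\dots,w_d$. For any orthonormal basis $u_1,\dots,u_d$, the density $q(x)=\prod_i p_{u_i}(u_i\cdot x)$ satisfies*
$$
h_d^2(p,q)\le \mathrm{TV}(p,q)\le 3\sqrt\kappa\,\sum_{i=1}^d\|u_i-w_i\|_2 .
$$

Adding the error of the univariate estimates gives a deterministic bound.

**Theorem 3.2** (Error bound). *Let $p$ be as in Lemma 3.1, and let $\hat p$ be the two-stage estimator. For every choice of independent directions $w_1,\dots,w_d$ of $p$,*
$$
h_d(\hat p,p)\le\Big(\sum_{i=1}^d h_1^2(\hat p_{\hat w_i},p_{\hat w_i})\Big)^{1/2}+\Big(3\sqrt\kappa\sum_{i=1}^d\|\hat w_i-w_i\|_2\Big)^{1/2}. \tag{3.1}
$$

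*Proof.* Let $q(x)=\prod_i p_{\hat w_i}(\hat w_i\cdot x)$. Integrating in the orthonormal coordinates $\hat w_i\cdot x$ and using (2.1),
$$
h_d^2(\hat p,q)=1-\prod_i\big(1-h_1^2(\hat p_{\hat w_i},p_{\hat w_i})\big)\le\sum_i h_1^2(\hat p_{\hat w_i},p_{\hat w_i}).
$$
Now apply Lemma 3.1 to $h_d(q,p)$ and use the triangle inequality. ∎

The two terms in (3.1) are governed by the following quantities.

**Definition 3.3** (Sample complexities of the two stages [7]). Let $\eta>0$ and $0<\gamma<1$.

- For a univariate density $f$, let $N^*(\eta,\gamma;f)$ be the least sample size from which on the estimator $\hat f$ of step 2 satisfies $h_1^2(\hat f,f)\le\eta$ with probability at least $1-\gamma$.
- Let $M^*(\eta,\gamma;p)$ be the least sample size from which on, with probability at least $1-\gamma$, the output of step 1 satisfies
$$
\Big(\frac1d\sum_{i=1}^d\|\hat w_i-w_i\|_2^2\Big)^{1/2}\le\eta
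$$
for some independent directions $w_1,\dots,w_d$ of $p$.

We can now state the main result, whose proof is in Appendix A.2.

**Theorem 3.4** (Generic sample complexity). *Let $p$ be a zero-mean log-concave density on $\mathbb R^d$ with the orthogonal independent components property, and let $\epsilon>0$ and $0<\gamma<1$. If*
$$
N\ge\sup_{s\in\mathbb S^{d-1}}N^*\Big(\frac{\epsilon}{4d},\frac{\gamma}{2d};p_s\Big)
\qquad\text{and}\qquad
M\ge M^*\Big(\frac{\epsilon}{12d\sqrt\kappa},\frac\gamma2;p\Big), \tag{3.2}
$$
*then the two-stage estimator satisfies $h_d^2(\hat p,p)\le\epsilon$ with probability at least $1-\gamma$.*

**Remark 3.5.** Theorem 3.7 of [7] is the same statement with the second condition replaced by $M\ge M^*\big((K_d'\kappa)^{-1/2}\epsilon^2,\gamma/2;p\big)$. It follows from Theorem 3.4 with $K_d'=144d^2$. Indeed, for $\epsilon\le1$ we have $\epsilon^2\le\epsilon$, and $M^*$ is non-increasing in its first argument. For $\epsilon>1$, the conclusion holds because $h_d^2\le1$.

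### 3.2. Concrete sample complexities

Consider PCA first, which takes $\hat w_1,\dots,\hat w_d$ to be orthonormal eigenvectors of $\hat{\mathbf\Sigma}=M^{-1}\sum_jY^{(j)}Y^{(j)T}$. The next bound is proved in Appendix A.3.

**Corollary 3.6** (PCA and log-concave MLE). *Let $p$ be as in Theorem 3.4, and suppose that the eigenvalues of $\mathbf\Sigma$ differ pairwise by at least $\delta>0$. If $\hat p$ uses PCA and the univariate log-concave MLE, with $N\ge2$, then*
$$
\mathbb E\,h_d^2(\hat p,p)\le C\left(\frac{d}{N^{4/5}}+\frac{d^{3/2}\sqrt\kappa\,\lambda_{\max}}{\delta\sqrt M}\right).
$$
*In particular, $h_d^2(\hat p,p)\le\epsilon$ with probability at least $0.99$ once*
$$
N\ge C\Big(\frac d\epsilon\Big)^{5/4}\qquad\text{and}\qquad M\ge \frac{C\,d^3\kappa\,\lambda_{\max}^2}{\delta^2\epsilon^2}.
$$

For other procedures and confidence levels, any available bounds on $N^*$ and $M^*$ can be substituted into (3.2). If step 1 satisfies $M^*(\eta,\gamma/2;p)\le\max(A\eta^{-2},B)$, then it suffices to take
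$$
M\ge\max\big(144\,A\,d^2\kappa\,\epsilon^{-2},\,B\big).
$$
The high-probability bounds recorded in [7, Propositions 3.11 and 3.12], for PCA and for the ICA algorithm of Auddy and Yuan [1], have this form up to logarithmic factors. Under their respective assumptions, the resulting $\epsilon^{-4}$ rates of [7] therefore become $\epsilon^{-2}$.

### 3.3. Sharpness of the stability bound

Uniform distributions on boxes show that Lemma 3.1 has the right dependence on the angles, the dimension, and the condition number. The calculation is in Appendix A.4.

**Proposition 3.7** (Lower bound). *Let $d$ be even, $\kappa\ge1$, and $0<\theta\le\arctan\big(1/(4\sqrt\kappa)\big)$. There are a density $p$ as in Lemma 3.1 with condition number $\kappa$, and an orthonormal basis with each $u_i$ at angle $\theta$ from $w_i$, such that*
$$
h_d^2(p,q)\ge1-\exp\Big(-\frac{\sqrt\kappa}{128}\sum_{i=1}^d\|u_i-w_i\|_2\Big).
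$$

## 4. Discussion

Log-concavity enters the proof of Theorem 3.4 only through Lemma B.1, which says that translating a factor by $s$ moves it by at most a multiple of $|s|$ in total variation. Every density of bounded variation has this property. The same proof therefore applies to such factors when they have finite variance, with $\sqrt2/\sigma$ in Lemma B.1 replaced by half the total variation of the factor.

Proposition 3.7 concerns the loss caused by a given error in the basis. It is not a minimax lower bound, and we do not claim that $\epsilon^{-2}$ samples are necessary. We have also not revisited the separate results of [7] on faster rates for smooth log-densities and on misspecified log-concavity.

## Appendix A. Delayed proofs

### A.1. Proof of Lemma 3.1

**Statement (brief).** For $q(x)=\prod_ip_{u_i}(u_i\cdot x)$, we have $\mathrm{TV}(p,q)\le3\sqrt\kappa\sum_i\|u_i-w_i\|_2$.

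*Proof.* Since $\mathrm{TV}\le1\le\kappa$, we may assume that $\|u_i-w_i\|_2\le1/3$ for all $i$. Let $X\sim p$ and $Z_i=w_i\cdot X$, so that $f_i(Z_i)>0$ almost surely. By (1.1) and (2.1),
$$
\mathrm{TV}(p,q)=\mathbb E\Big(1-\frac{q(X)}{p(X)}\Big)_+\le\sum_{i=1}^dT_i,
\qquad T_i:=\mathbb E\Big(1-\frac{p_{u_i}(u_i\cdot X)}{f_i(Z_i)}\Big)_+ .
$$
Fix $i$ and drop it from the notation. We show that $T\le3\sqrt\kappa\,\|u-w\|_2$.

Put $a=u\cdot w=1-\frac12\|u-w\|_2^2\in[\frac{17}{18},1]$, and write $u=a(w+v)$ with $v\perp w$. Then
$$
\|v\|_2=\frac{\sqrt{1-a^2}}{a}\le\frac{\sqrt{2(1-a)}}a\le\frac{18}{17}\|u-w\|_2 .
$$
We have $u\cdot X=a(Z+V)$ with $V=v\cdot X$. The variable $V$ is a linear combination of the other components, so it is independent of $Z$.

Let $V'$ be a copy of $V$ independent of $X$. The density of $Z+V$ is $y\mapsto\mathbb Ef(y-V')$. Hence $p_u(ay)=a^{-1}\mathbb Ef(y-V')$ for almost every $y$. Taking $y=Z+V$ and using $a\le1$ gives, almost surely,
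$$
p_u(u\cdot X)\ \ge\ \mathbb E\big[f(Z+V-V')\,\big|\,X\big].
$$
The function $r\mapsto(1-r)_+$ is non-increasing and convex. We apply Jensen's inequality, integrate out $Z$, which is independent of $V-V'$, and use Lemma B.1:
$$
T\le\mathbb E\Big(1-\frac{f(Z+V-V')}{f(Z)}\Big)_+
=\mathbb E\int_{\mathbb R}\big(f(t)-f(t+V-V')\big)_+\,dt
\le\frac{\sqrt2\;\mathbb E|V-V'|}{\sqrt{\operatorname{Var}Z}} .
$$
Finally, $\operatorname{Var}Z\ge\lambda_{\min}$ and $\mathbb E|V-V'|\le\sqrt{2\operatorname{Var}V}\le\sqrt{2\lambda_{\max}}\,\|v\|_2$. Therefore $T\le2\sqrt\kappa\,\|v\|_2\le3\sqrt\kappa\,\|u-w\|_2$. ∎

### A.2. Proof of Theorem 3.4

**Statement (brief).** Under (3.2), $\mathbb P\{h_d^2(\hat p,p)\le\epsilon\}\ge1-\gamma$.

*Proof.* Condition on the first stage. Each $\hat w_i$ is then fixed, and the $N$ values $\hat w_i\cdot X^{(j)}$ are independent samples from $p_{\hat w_i}$. By the condition on $N$ and a union bound over $i$,
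$$
\sum_ih_1^2(\hat p_{\hat w_i},p_{\hat w_i})\le d\cdot\frac{\epsilon}{4d}=\frac\epsilon4
$$
with conditional probability at least $1-\gamma/2$. The same bound then holds unconditionally.

By the condition on $M$, with probability at least $1-\gamma/2$ there are independent directions $w_i$ with
$$
\sum_i\|\hat w_i-w_i\|_2\le d\Big(\frac1d\sum_i\|\hat w_i-w_i\|_2^2\Big)^{1/2}\le\frac{\epsilon}{12\sqrt\kappa}.
$$
When both events occur, each term on the right of (3.1) is at most $\sqrt\epsilon/2$. ∎

### A.3. Proof of Corollary 3.6

**Statement (brief).** With PCA and the log-concave MLE, $\mathbb Eh_d^2(\hat p,p)\le CdN^{-4/5}+Cd^{3/2}\sqrt\kappa\,\lambda_{\max}/(\delta\sqrt M)$.

*Proof.* We use three published facts.

- **(a)** The log-concave MLE from $N\ge2$ samples of any univariate log-concave density $f$ satisfies $\mathbb Eh_1^2(\hat f,f)\le CN^{-4/5}$ [6, Theorem 5].
- **(b)** A real random variable $Z$ with a log-concave density satisfies $\mathbb EZ^4\le C(\mathbb EZ^2)^2$ [8, Theorem 5.22].
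- **(c)** If symmetric matrices $\hat{\mathbf\Sigma}$ and $\mathbf\Sigma$ have decreasingly ordered eigenvalues $\hat\lambda_i$ and $\lambda_i$, then $\sum_i(\hat\lambda_i-\lambda_i)^2\le\|\hat{\mathbf\Sigma}-\mathbf\Sigma\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm [4].

Marginals of log-concave densities are log-concave. Squaring (3.1), conditioning on the first stage, and applying (a) thus gives
$$
\mathbb Eh_d^2(\hat p,p)\le CdN^{-4/5}+6\sqrt{\kappa d}\,\Big(\mathbb E\sum_i\|\hat w_i-w_i\|_2^2\Big)^{1/2}. \tag{A.1}
$$

The last term is handled by the usual eigenvector perturbation argument, as in [12]. The $w_i$ are eigenvectors of $\mathbf\Sigma$, because the $Z_i$ are uncorrelated. Order both bases by decreasing eigenvalue, choose signs so that $a_i:=\hat w_i\cdot w_i\ge0$, and put $\mathbf E=\hat{\mathbf\Sigma}-\mathbf\Sigma$. Since $(\mathbf\Sigma-\lambda_i\mathbf I)\hat w_i=(\hat\lambda_i-\lambda_i)\hat w_i-\mathbf E\hat w_i$,
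$$
\frac{\delta^2}2\|\hat w_i-w_i\|_2^2\le\delta^2(1-a_i^2)\le\|(\mathbf\Sigma-\lambda_i\mathbf I)\hat w_i\|_2^2\le2(\hat\lambda_i-\lambda_i)^2+2\|\mathbf E\hat w_i\|_2^2 .
$$
Summing over $i$ and using (c) yields $\sum_i\|\hat w_i-w_i\|_2^2\le8\|\mathbf E\|_F^2/\delta^2$. By independence of the samples and (b),
$$
\mathbb E\|\mathbf E\|_F^2\le\frac{\mathbb E\|X\|_2^4}M\le\frac dM\sum_i\mathbb EZ_i^4\le\frac{Cd^2\lambda_{\max}^2}M .
$$
Substituting into (A.1) proves the risk bound. The probability statement follows from Markov's inequality. ∎

### A.4. Proof of Proposition 3.7

**Statement (brief).** For a suitable box and basis, $h_d^2(p,q)\ge1-\exp\big(-\sqrt\kappa\sum_i\|u_i-w_i\|_2/128\big)$.

*Proof.* Start with $d=2$. Put $L=\sqrt\kappa$, $c=\cos\theta$, $s=\sin\theta$, and $\tau=\tan\theta\le1/(4L)$. Let $p$ be uniform on $[-L,L]\times[-1,1]$, with $w_1,w_2$ the standard basis, and take $u_1=(c,s)$ and $u_2=(-s,c)$.

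If $Z,Z'\sim p$ are independent, then $(u_1\cdot Z)u_1+(u_2\cdot Z')u_2$ has density $q$. Its second coordinate is
$$
sc(Z_1-Z_1')+s^2Z_2+c^2Z_2'.
$$
The event $\{Z_1-Z_1'\ge L,\ Z_2'>1-L\tau/2\}$ has probability $\frac18\cdot\frac{L\tau}4$. On this event the second coordinate exceeds $1-2s^2+scL/2$, which is at least $1$ because $L\ge4\tau$. So $q$ puts mass at least $L\tau/32$ outside the support of $p$. By Cauchy–Schwarz,
$$
\int\sqrt{pq}\le(1-L\tau/32)^{1/2}\le e^{-L\tau/64}.
$$

For even $d$, take the product of $d/2$ copies of this example. Then $\int\sqrt{pq}\le e^{-dL\tau/128}$, and $\|u_i-w_i\|_2=2\sin(\theta/2)\le\tau$ for every $i$. ∎

## Appendix B. Auxiliary lemmas

The only auxiliary result needed combines two classical facts: a bound on the height of a log-concave density, and the effect of translating a unimodal function. The height bound is known with the sharp constant $1$ in place of $\sqrt2$; see [3] and [8, Lemma 5.5]. The weaker version has a short direct proof.

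**Lemma B.1** (Translating a log-concave density). *Let $f$ be a log-concave density on $\mathbb R$ with variance $\sigma^2$. Then $\sup f\le\sqrt2/\sigma$, and for every $s\in\mathbb R$,*
$$
\int_{\mathbb R}\big(f(t)-f(t+s)\big)_+\,dt\le\frac{\sqrt2\,|s|}{\sigma}.
$$

*Proof.* Let $Z\sim f$, fix $m$ with $f(m)>0$, and put $\alpha=\mathbb P(Z>m)$. Concavity of $\log f$ gives
$$
f(m)f(m+x+y)\le f(m+x)f(m+y)\qquad(x,y>0).
$$
Integrate this over $(0,\infty)^2$, first with weight $1$ and then with weight $x+y$:
$$
f(m)\,\mathbb E(Z-m)_+\le\alpha^2,\qquad f(m)\,\mathbb E(Z-m)_+^2\le2\alpha\,\mathbb E(Z-m)_+ .
$$
Hence $f(m)^2\,\mathbb E(Z-m)_+^2\le2\alpha^3\le2\alpha$. By reflection, $f(m)^2\,\mathbb E(m-Z)_+^2\le2(1-\alpha)$. Adding the two bounds gives $f(m)^2\sigma^2\le f(m)^2\,\mathbb E(Z-m)^2\le2$, which is the first claim.

Each level set $I_\ell=\{f>\ell\}$ is an interval, so the set $\{t\in I_\ell:\ t+s\notin I_\ell\}$ has length at most $|s|$. By Fubini's theorem,
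$$
\int_{\mathbb R}\big(f(t)-f(t+s)\big)_+\,dt=\int_0^{\sup f}\big|\{t\in I_\ell:\ t+s\notin I_\ell\}\big|\,d\ell\le|s|\sup f,
$$
and the second claim follows. ∎
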